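\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\title{Radiative Majorana neutrino masses in gauge-Higgs unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In five-dimensional gauge-Higgs unification (GHU), an adjoint lepton with a bulk Majorana mass $M$ was proposed to give the seesaw mass $2M_W^2/M$. We solve that model with all Kaluza-Klein modes and to all orders in the Wilson line. The seesaw formula holds only when $M$ is below the compactification scale $1/R$. Above it, the tree-level mass falls as $e^{-2\pi RM}$. The neutrino mass then comes from a new class of operator, $(LF_{y\mu})^2$, closed by a gauge boson that winds around the extra dimension. This loop is finite, and we obtain it in closed form. For a large brane mass it gives $m_\nu\simeq 9\zeta(3)g^2M_W^2/(32\pi^4M^3R^2)$. We use the mechanism to build a three-generation lepton sector with the observed weak angle and charged lepton masses, without matter scalars or brane fermions. For $1/R=10$ TeV it reproduces the neutrino masses and mixing with $M\simeq300$ TeV and brane couplings between $0.01$ and $0.1$.
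\end{abstract}

\section{Introduction}

The Higgs boson has a mass of about 125 GeV, and nothing in the standard model (SM) protects this value from heavier physics. In gauge-Higgs unification (GHU) the Higgs doublet is the extra-dimensional component $A_y$ of a gauge field \cite{Manton,Hosotani83}. In five dimensions (5D) its mass is finite and is set by the compactification scale $1/R$ \cite{HIL}. The scenario therefore addresses the hierarchy problem if $1/R$ is not far above the TeV scale.

Oscillation data give $\Delta m^2_{21}\simeq7.5\times10^{-5}\,{\rm eV}^2$ and $|\Delta m^2_{31}|\simeq2.5\times10^{-3}\,{\rm eV}^2$ \cite{NuFit}. In four dimensions (4D) such masses are explained by the operator $(L\Phi)^2/M$ \cite{Weinberg}, which the seesaw mechanism generates \cite{seesaw}. Hasegawa and Lim \cite{HL,H} asked how this operator arises in GHU and found two classes. Class 1 uses an adjoint lepton. Class 2 uses a fundamental lepton and a bulk scalar. Their model in class 1, which we call Model 1, gives
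\begin{equation}
m_\nu=\frac{2M_W^2}{M}
\label{old}
\end{equation}
when only the Kaluza-Klein (KK) zero modes are kept. The data then require $M\sim10^{14}$ GeV. For $1/R$ near the TeV scale, a huge number of KK modes are nearly degenerate with the retained ones, so the truncation has to be re-examined.

Majorana masses have also been obtained in warped GHU from tree-level seesaws with brane Majorana terms \cite{CMSW,HY,FHHOY}. The three-generation model of Ref.~\cite{Hosotani25} includes the whole KK tower and fits the mixing angles. It uses brane fermions, a brane scalar, and brane masses of $10^6$ GeV or more. The KK sum with a bulk Majorana mass is known for gauge singlets coupled to an ordinary Higgs field on a brane \cite{WY,dGP}. There the induced mass tends to a constant at large $MR$ \cite{WY}. These results do not cover a bulk Majorana multiplet whose Yukawa coupling is the gauge coupling.

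We treat that case and obtain three results.
\begin{enumerate}
\item The exact tree-level mass of Model 1 is Eq.~(\ref{exact}). It reduces to Eq.~(\ref{old}) only for $\pi RM\ll1$, and it is exponentially small for $\pi RM\gg1$.
\item For $\pi RM\gg1$ the mass is given by the finite gauge loop in Eqs.~(\ref{Cloop}) and (\ref{Clarge}). It scales as $1/M^3$ and belongs to a third operator class.
\item This class gives a three-generation lepton sector, Eq.~(\ref{mnu3}), with a TeV compactification scale and all masses below the 5D cutoff.
\end{enumerate}

Several ingredients are known. Heavy bulk fermions induce exponentially small Wilson-line Yukawa couplings \cite{CGM,SSS}. In 4D, loops of $Z$ and Higgs bosons generate neutrino masses when the tree-level seesaw is made to cancel in flavor space \cite{Pilaftsis}. A 5D SU(3) model with neutrino masses from loops of additional scalars was given in Ref.~\cite{CCN}. In the present mechanism the 5D gauge symmetry enforces the tree-level cancellation, even for one generation, and it also removes the $1/M$ term at one loop. To our knowledge neither the mechanism nor the mass formulas have been given before.

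\section{Operator Analysis}

We describe $M^4\times S^1/Z_2$ by the interval $0\le y\le\ell\equiv\pi R$. The gauge group is SU(3), or SU(3)$\times$U(1)$'$ in section 5. The 5D coupling is $g_5$ and the weak coupling is $g=g_5/\sqrt\ell$. The 4D metric is $(+,-,-,-)$. With $t^a$ half the Gell-Mann matrices, we define
\begin{equation}
\tau_1=t^6,\qquad \tau_2=-t^7,\qquad \tau_3=\tfrac12(t^3-\sqrt3\,t^8),\qquad
[\tau_a,\tau_b]=i\epsilon_{abc}\tau_c .
\end{equation}
The labels $1,2,3$ on fields and matrices refer to these generators. The combination
\begin{equation}
X_N=(A^1_N+iA^2_N)/\sqrt2,\qquad N=(\mu,y),
\end{equation}
is the neutral member of the doublet with hypercharge $Y=\frac12$. The vacuum expectation value (VEV) is $g_5\ell\langle A_y\rangle=\theta\tau_1$, with $\theta=2M_W\ell$. As in Refs.~\cite{HL,H}, we take it as an input and include no brane kinetic terms.

The boundary conditions are specified by two reflections $P_0$ and $P_\ell$ of the Lie algebra. They equal $+1$ where $A_\mu$ is Neumann and $-1$ where it is Dirichlet. The field $A_y$ has the opposite conditions. For SU(3) we have $P_0=P_\ell={\rm diag}(-1,-1,+1)$ on $(\tau_1,\tau_2,\tau_3)$.

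We work in the twisted gauge (see e.g.\ Ref.~\cite{Hosotani25}). The transformation $\exp(-i\theta\tau_1y/\ell)$ is the identity at $y=0$ and removes the VEV from the bulk. Its only other effect is to conjugate the boundary conditions at $y=\ell$ by a rotation through $\theta$ in the $(2,3)$ plane. We call the rotated reflection $P_\ell^\theta$ and define the orthogonal matrix
\begin{equation}
U=P_\ell^\theta P_0,\qquad P_0UP_0=U^{-1}.
\end{equation}
A field continued beyond the interval by the two reflections obeys $A(y+2\ell)=UA(y)$. For SU(3), $U$ fixes $\tau_1$ and rotates the $(2,3)$ plane by $2\theta$. The Green functions of $p^2-\partial_y^2$ with the boundary conditions of $A_\mu$ (upper sign) and of $A_y$ (lower sign) are
\begin{equation}
D_\pm(y,y')=\Gamma(y-y')\pm\Gamma(y+y')P_0,\qquad
\Gamma(y)=\sum_{n\in\mathbb Z}U^{-n}\,\frac{e^{-p|y+2n\ell|}}{2p}.
\label{images}
\end{equation}
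Indeed, $\Gamma(y+2\ell)=U\Gamma(y)$ and $\Gamma(-y)=P_0\Gamma(y)P_0$, and these relations give both boundary conditions.

In this gauge the bulk and the brane at $y=0$ conserve hypercharge, whereas a Majorana mass changes it by one unit. Hence \emph{every contribution to the Majorana mass contains a line that reaches $y=\ell$}. This applies in particular to the class 1 operator ${\rm Tr}[(D_N\Psi)(D^N\Psi)]$, which in the twisted gauge contains no VEV. Its part $(A_y\Psi)^2$ cannot be separated from the parts containing $\partial_y\Psi$. Class 2 escapes the argument because its bulk scalar VEV is rotated too. The same VEV gives the Higgs doublet a tree-level mass, as noted in Ref.~\cite{HL}. We assume that there is no such VEV.

Suppose now that the fields which violate lepton number have mass $M\gg1/\ell$ and couple to the light leptons at $y=0$. Up to exponentially small terms, integrating them out leaves local operators at $y=0$. These are invariant under SU(2)$_L\times$U(1)$_Y$. They are built from leptons, field strengths and covariant derivatives, since $A_y$ itself shifts under gauge transformations \cite{CGM}.

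The light leptons have $Y=-\frac12$ or $-1$, so a bilinear with lepton number two has $Y\le-1$. The only field strengths with hypercharge are the doublets with $Y=\pm\frac12$, so at least two of them are needed. The doublet part of $F_{\mu\nu}$ vanishes at $y=0$. The lowest bilinear operators therefore have dimension seven in 4D counting. They are
\begin{equation}
\mbox{Class 3}:\qquad (L^T\epsilon F_{y\mu})(L^T\epsilon F_y{}^{\mu})\big|_{y=0},
\label{class3}
\end{equation}
and the operators with the same fields contracted by $\sigma^{\mu\nu}$. Here $F_{y\mu}$ is the $Y=\frac12$ doublet.

The zero-mode part of Eq.~(\ref{class3}) is a known operator of the SM effective theory, $(LD_\mu\Phi)^2$ \cite{Lehman}, and it gives no mass at tree level. It does give a mass when the two field strengths are contracted, because the terms with $n\ne0$ in Eq.~(\ref{images}) reach $y=\ell$. These terms join points at a distance $2|n|\ell$, so the contraction is finite. The $\sigma^{\mu\nu}$ operators do not contribute, by Lorentz invariance. The next two sections show that Model 1 belongs to class 3 when $M\ell\gg1$.

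\section{Model 1 at Tree Level}

Model 1 contains one SU(3) octet Dirac fermion. We write it as a pair $\xi=(\chi,\psi)^T$ of left-handed Weyl octets. Up to phase conventions, the Lagrangian of Ref.~\cite{H} is
\begin{equation}
{\cal L}=\int_0^\ell\! dy\;i\xi^\dagger\bar\sigma^\mu D_\mu\xi
-\Big\{\int_0^\ell\! dy\Big[\psi D_y\chi+\frac M2(\chi\chi-\psi\psi)\Big]+J\chi_+(0)+{\rm h.c.}\Big\}.
\label{L}
\end{equation}
The subscripts $\pm$ denote the doublets with $Y=\pm\frac12$. Their neutral members are $\xi_\pm=(\xi^1\pm i\xi^2)/\sqrt2$. For $J=0$ the boundary conditions at both ends are $\psi=0$ for the doublets and $\chi=0$ for the triplet and the singlet. The source $J$ is a doublet with $Y=-\frac12$. In Model 1 it is $J=\lambda\,n_b$, where $n_b$ is the canonically normalized brane fermion and $\lambda/\sqrt\ell>0$ is its brane mass with the zero mode. From now on we display only neutral components.

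The bulk mass terms are $-\frac12\xi^T{\cal M}\xi$, with the real symmetric operator
\begin{equation}
{\cal M}=\begin{pmatrix}M&-\partial_y\\ \partial_y&-M\end{pmatrix},\qquad
{\cal M}^2=M^2-\partial_y^2 .
\label{M}
\end{equation}
For ${\cal M}^2$ the field $\chi$ has the boundary conditions of $A_y$. We therefore need $D_-(0,0)$ with $p$ replaced by a parameter $\kappa$. Its $(2,2)$ element is
\begin{equation}
G_\theta=\frac1\kappa\Big(1+2\sum_{n\ge1}e^{-2n\kappa\ell}\cos2n\theta\Big)
=\frac1\kappa\,\frac{\sinh\kappa\ell\,\cosh\kappa\ell}{\sinh^2\kappa\ell+\sin^2\theta}\,.
\label{G}
\end{equation}
Its $(1,1)$ element is $G_0$, the same function at $\theta=0$.

Next we find the light eigenvalue. The rephasing $\xi^{2,3}\to i\xi^{2,3}$ reverses the sign of ${\cal M}$ in the $(2,3)$ block. It also makes the brane coupling real, $\lambda n_b(\chi^1-\chi^2)/\sqrt2$. The full mass operator is then real and symmetric, and the masses are the absolute values of its eigenvalues $z$. For $|z|<M$ we eliminate the bulk fields with $(z\mp{\cal M})^{-1}=-(z\pm{\cal M})({\cal M}^2-z^2)^{-1}$. The eigenvalue condition becomes
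\begin{equation}
f(z)\equiv z+\frac{\lambda^2}{2}\Big[(z+M)G_0+(z-M)G_\theta\Big]=0,\qquad \kappa=\sqrt{M^2-z^2}.
\end{equation}
The bracket is minus a sum of diagonal resolvent elements, so $f$ is strictly increasing on $(-M,M)$. For $\sin\theta\neq0$ we have $f(0)>0$. As $z\to-M$ the bracket tends to $1/(2M\ell)-2M\ell/\sin^2\theta$, which is negative for $M>M_W$. There is thus exactly one root, $z=-m_\nu^{\rm tree}<0$. Inserting Eq.~(\ref{G}) gives
\begin{equation}
m_\nu^{\rm tree}=\frac{M\sin^2\theta}
{2\sinh^2\kappa\ell+\sin^2\theta+\dfrac{2\kappa}{\lambda^2}\tanh\kappa\ell\,\big(\sinh^2\kappa\ell+\sin^2\theta\big)}\,,
\label{exact}
\end{equation}
where $\kappa^2=M^2-(m_\nu^{\rm tree})^2$. No expansion has been made.

For $\theta\ll1$ and $M\gg M_W$ we may set $\kappa=M$, and we find
\begin{equation}
m_\nu^{\rm tree}\simeq\frac{2M_W^2}{M}\left(\frac{M\ell}{\sinh M\ell}\right)^2
\frac1{1+(M/\lambda^2)\tanh M\ell}\,.
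\end{equation}
Equation (\ref{old}), including its coefficient, is recovered for $M\ell\ll1$ and a large brane mass. To give $0.05$ eV in that regime, the model needs $1/R\gtrsim10^{14}$ GeV. For $M\ell\gg1$ the KK modes cancel the zero-mode seesaw up to a term of order $e^{-2M\ell}$.

\section{Model 1 at One Loop}

We now take $M\ell\gg1$, keep the source $J$ general, and compute the coefficient $C$ in
\begin{equation}
{\cal L}_{\rm eff}=\tfrac12\,C\,JJ+{\rm h.c.}
\end{equation}
at zero momentum. At tree level $C_{\rm tree}=\frac M2(G_0-G_\theta)_{\kappa=M}\simeq2\sin^2\theta\,e^{-2M\ell}$.

The octet line begins and ends at $y=0$, so any contribution in which it reaches $y=\ell$ carries a factor $e^{-2M\ell}$. In the loop we drop such terms, which amounts to placing the octet on the half-line $y\ge0$. The line that reaches $y=\ell$ must then be the gauge boson. By hypercharge and electric charge conservation, both of its ends are $X_N$. We need the external profile, the vertices and the two propagators.

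We start with the external profile. Varying $\chi_+$ in Eq.~(\ref{L}) gives $\psi_-(0)=J$. The decaying solution of ${\cal M}\xi_-=0$ is
\begin{equation}
\xi_-(y)=J\,e^{-My}\,e_-,\qquad e_\pm\equiv(\pm1,1)^T .
\label{profile}
\end{equation}
It adds $iJ^\dagger\bar\sigma^\mu\partial_\mu J/M$ to the kinetic terms. In this background $(D_N\xi)^3=\partial_N\xi^3+ig_5X_N\xi_-$, so the vertices are
\begin{equation}
{\cal L}_{\rm int}=g_5\int dy\,e^{-My}\Big[-X_\mu\,(e_-^T\xi^3)^\dagger\bar\sigma^\mu J
+iX_y\,(e_+^T\xi^3)J\Big]+{\rm h.c.}
\label{vertex}
\end{equation}

The internal fermion is $\xi^3$. At Euclidean momentum $p$ the Majorana part of its propagator is $\Delta={\cal M}({\cal M}^2+p^2)^{-1}$. Since $\chi^3(0)=0$, we have $\Delta={\cal M}\,{\rm diag}(G_D,G_N)$, where
\begin{equation}
G_{N,D}=\frac{e^{-\kappa|y-y'|}\pm e^{-\kappa(y+y')}}{2\kappa},\qquad \kappa=\sqrt{M^2+p^2}.
\end{equation}
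Equation (\ref{M}) gives $e_-^T{\cal M}=(\partial_y-M)(1,1)$ and $e_+^T{\cal M}=(\partial_y+M)(1,-1)$. Only the difference $G_N-G_D$ therefore survives:
\begin{equation}
e_-^T\Delta\,e_-=-\frac{\kappa+M}{\kappa}\,e^{-\kappa(y+y')},\qquad
e_+^T\Delta\,e_+=\frac{\kappa-M}{\kappa}\,e^{-\kappa(y+y')}.
\label{Delta}
\end{equation}
The second expression vanishes at $p=0$. This is the cancellation of the seesaw diagram with two insertions of a constant $X_y$.

For the gauge boson we use the Feynman gauge. The Euclidean propagators of $A_\mu$ and $A_y$ are then $\delta_{\mu\nu}D_+$ and $D_-$, with no mixed term. Since $U$ fixes $\tau_1$, the correlator $\langle XX\rangle$ is half the difference of the $(1,1)$ and $(2,2)$ elements, and the $n=0$ term drops out. We define
\begin{equation}
d_n=1-(U^n)_{22}\ge0,\qquad {\cal D}(p)=\sum_{n\ge1}d_n\,e^{-2np\ell}.
\label{dn}
\end{equation}
Then $\Gamma_{11}(y)-\Gamma_{22}(y)={\cal D}(p)\cosh(py)/p$ for $|y|\le2\ell$, and hence
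\begin{equation}
\langle X_\mu(y)X_\nu(y')\rangle_E=-\delta_{\mu\nu}\frac{\cal D}{p}\sinh py\,\sinh py',\qquad
\langle X_y(y)X_y(y')\rangle_E=\frac{\cal D}{p}\cosh py\,\cosh py' .
\label{XX}
\end{equation}

Next we assemble the loop. Integrating out a fermion with a linear source $j$ gives $\frac12\,j\Delta j$. For the vector vertex we use $(\bar\sigma^\mu J)(\bar\sigma^\nu J)=-\eta^{\mu\nu}JJ$ and $X_\mu X^\mu=-(X_\mu X_\mu)_E$. Thus
\begin{equation}
C_{\rm loop}=g_5^2\int\!\frac{d^4p}{(2\pi)^4}\int\! dy\,dy'\,e^{-M(y+y')}
\Big[\langle X_\mu X_\mu\rangle_E\;e_-^T\Delta e_--\langle X_yX_y\rangle_E\;e_+^T\Delta e_+\Big].
\label{assemble}
\end{equation}
The $y$ integrals can be extended to infinity. The added region is of order $e^{-(\kappa+M-p)\ell}{\cal D}\lesssim e^{-2M\ell}e^{-p\ell}$, like the terms already dropped. Using $(\kappa+M)^2-p^2=2M(\kappa+M)$, we find
\begin{equation}
\int_0^\infty\! dy\,e^{-(\kappa+M)y}\sinh py=\frac{p}{2M(\kappa+M)},\qquad
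\int_0^\infty\! dy\,e^{-(\kappa+M)y}\cosh py=\frac1{2M}.
\end{equation}
Each of the four components $X_\mu$ then contributes $({\cal D}/p)(\kappa-M)/(4M^2\kappa)$ to the momentum integrand. The component $X_y$ contributes the same amount with the opposite sign. The sum is
\begin{equation}
\boxed{\;C_{\rm loop}=\frac{3g^2\ell}{32\pi^2M^2}\int_0^\infty\! dp\;p^2
\left(1-\frac{M}{\sqrt{M^2+p^2}}\right){\cal D}(p)\;}
\label{Cloop}
\end{equation}
This holds to all orders in $\theta$ and in powers of $1/(M\ell)$. The integral converges exponentially.

To evaluate it we use $\frac u2(1-\frac{3u}4)\le1-(1+u)^{-1/2}\le\frac u2$ with $u=p^2/M^2$. The weight $p^4e^{-2np\ell}$ has integral $3/(4n^5\ell^5)$, and the mean of $p^2$ with this weight is $15/(2n^2\ell^2)$. Since all $d_n\ge0$, we obtain
\begin{equation}
C_{\rm loop}=\frac{9g^2S}{128\pi^2(M\ell)^4}\,(1-\delta),\qquad
S\equiv\sum_{n\ge1}\frac{d_n}{2n^5},\qquad 0\le\delta\le\frac{45}{8(M\ell)^2}.
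\label{Clarge}
\end{equation}
For SU(3), $d_n=2\sin^2n\theta$ and $S=\zeta(3)\theta^2+O(\theta^4\ln\theta)$. With $g^2=0.425$, the loop overtakes $C_{\rm tree}$ at $M\ell\approx7$.

We can check Eq.~(\ref{Clarge}) in the unitary gauge by means of the operator in Eq.~(\ref{class3}). Put $X_\mu=yF_\mu$ and $X_y=0$, with $F_\mu$ constant, in Eq.~(\ref{vertex}). Equation (\ref{Delta}) at $p=0$ then gives
\begin{equation}
{\cal L}_{\rm eff}=\frac{g_5^2}{16M^4}\,F_\mu F^\mu\,JJ+{\rm h.c.}
\label{match}
\end{equation}
The $Z$ tower has masses $|k_n|$, where $k_n=(n\pi+\theta)/\ell$ and $n\in\mathbb Z$. Its $A^2_\mu$ profiles are $\sin(k_ny)/\sqrt\ell$. The trace of the massive vector propagators gives
\begin{equation}
\langle F^2_{y\mu}F^2_{y\mu}\rangle_E=\int\!\frac{d^4p}{(2\pi)^4}\,\frac1\ell\sum_{n\in\mathbb Z}
\Big(4-\frac{3p^2}{p^2+k_n^2}\Big).
\end{equation}
For $F^1_{y\mu}$ the same expression holds with $\theta=0$, and its $n=0$ term is the loop of the physical Higgs boson. We subtract the two and use $\ell^{-1}\sum_n(p^2+k_n^2)^{-1}=G_\theta|_{\kappa=p}$:
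\begin{equation}
\langle F_\mu F^\mu\rangle=\frac32\int\!\frac{d^4p}{(2\pi)^4}\,p^2\,(G_0-G_\theta)_{\kappa=p}=\frac{9S}{16\pi^2\ell^5}.
\end{equation}
Inserting this in Eq.~(\ref{match}) reproduces the leading term of Eq.~(\ref{Clarge}).

Finally we set $J=\lambda n_b$. Including the induced kinetic term, $m_\nu=\lambda^2C/(1+\lambda^2/M)$. For small $\theta$ and large $M\ell$ this is
\begin{equation}
m_\nu\simeq\frac{9\zeta(3)\,g^2}{32\pi^4}\,\frac{M_W^2}{M^3R^2}\;\frac{\lambda^2}{M+\lambda^2}\,,
\label{newlaw}
\end{equation}
which replaces Eq.~(\ref{old}).

By naive dimensional analysis \cite{CLP}, higher loops correct the coefficient by a relative amount of order $g^2M\ell/(4\pi^3)$. The 5D cutoff thus lies near $M\ell\approx300$. According to section 2, higher loops cannot generate a bilinear operator of lower dimension. Additional brane terms for the octet cannot do so either, as long as all its states remain heavy.

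For $1/R=10$ TeV and $\lambda^2\gg M$, Eq.~(\ref{newlaw}) gives $0.05$ eV at $M\simeq3\times10^6$ GeV. This is eight orders of magnitude below the value required by Eq.~(\ref{old}), but it is still somewhat above the cutoff. The model of the next section has $\lambda^2\ll M$ automatically, which brings $M$ below the cutoff.

\section{Model 3}

Model 1 has $\sin^2\theta_W=3/4$ and contains no right-handed electron. We now give a three-generation model in class 3 without these defects. Following the usual treatment of the weak angle \cite{ABQ,SSS}, we take the group SU(3)$\times$U(1)$'$, with $Y=t^8/\sqrt3+Q'$. The U(1)$'$ coupling is fixed by $\theta_W$. The boundary conditions preserve SU(2)$_L\times$U(1)$_Y$ at $y=0$ and SU(2)$_L\times$U(1)$\times$U(1)$'$ at $y=\ell$.

The leptons are three bulk triplets $(\chi_\alpha,\psi_\alpha)$ with $Q'=-\frac23$, where $\alpha=e,\mu,\tau$. Each contains a doublet with $Y=-\frac12$ and a singlet with $Y=-1$. They have the same parities as the doublets and the singlet of the octet, and the bulk term $-\psi_\alpha(D_y+b_\alpha)\chi_\alpha$ with $b_\alpha>0$. We add two or three octets with $Q'=0$ and masses $M_I$. Each octet is described by Eq.~(\ref{L}) with
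\begin{equation}
J_I=\sum_\alpha\eta_{\alpha I}\,\chi_\alpha(0).
\end{equation}
The couplings $\eta_{\alpha I}$ are dimensionless, and lepton number is restored when they vanish. The U(1)$'$ symmetry forbids such couplings in the bulk and at $y=\ell$.

The zero modes of each triplet are a doublet $L_\alpha\propto e^{-b_\alpha y}$ and a right-handed singlet $\propto e^{b_\alpha y}$. At lowest order in $\theta$ and $\eta$, their overlap gives the familiar charged lepton masses
\begin{equation}
m_\alpha=M_W\,\frac{b_\alpha\ell}{\sinh b_\alpha\ell}\,.
\end{equation}
The observed values correspond to $(b_e,b_\mu,b_\tau)\,\ell\simeq(15.4,\ 9.6,\ 6.35)$.

Next we compute $d_n$ for the new gauge sector. We identify generators with unit vectors in the space of canonically normalized gauge fields. The matrix $U$ fixes $\tau_1$ and the photon. The remaining neutral directions are $\tau_2$, the SM direction $Z$, and the direction $Z'$ that is broken at $y=0$. The vector $\tau_3$ is orthogonal to the photon, and its overlap with $t^3=\cos\theta_W Z+\sin\theta_W\gamma$ is $\frac12$. Hence
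\begin{equation}
c\equiv\tau_3\cdot Z=\frac1{2\cos\theta_W}\,.
\end{equation}
On the three-dimensional space we have $P_0=2ZZ^T-1$ and $P_\ell^\theta=1-2\hat u\hat u^T$, where $\hat u=\cos\theta\,\tau_2\pm\sin\theta\,\tau_3$ and the sign is irrelevant. Their product rotates the plane spanned by $Z$ and $\hat u$ through $2\vartheta$, with $\sin\vartheta=c\sin\theta$. It equals $-1$ on the normal to that plane. The squared projection of $\tau_2$ on the plane is $w=\cos^2\theta/\cos^2\vartheta$. Therefore $(U^n)_{22}=w\cos2n\vartheta+(1-w)(-1)^n$, and
\begin{equation}
S=w\sum_{n\ge1}\frac{\sin^2n\vartheta}{n^5}+(1-w)\frac{31}{32}\zeta(5)
\simeq\Big[c^2\zeta(3)+(1-c^2)\frac{31}{32}\zeta(5)\Big]\theta^2 .
\label{S3}
\end{equation}
For $\theta_W=60^\circ$ this reduces to the SU(3) result. For $\sin^2\theta_W=0.23$ it gives $S\simeq1.07\,\theta^2$.

Finally we derive the mass matrix. The lepton number of the triplets changes only along an octet line that joins $J_I$ to $J_I$. On the half-line such a line needs two $X$ vertices, and at one loop they must be joined to each other. The calculation of section 4 therefore applies to each octet without change.

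With the octets on the half-line, the tree-level zero modes are the $L_\alpha$ together with the octet tails of Eq.~(\ref{profile}). For these modes $J_I=\sum_\alpha\lambda_{\alpha I}\nu_\alpha$, and the kinetic matrix is $K$, where
\begin{equation}
\lambda_{\alpha I}=\eta_{\alpha I}\sqrt{\frac{2b_\alpha}{1-e^{-2b_\alpha\ell}}},\qquad
K_{\alpha\beta}=\delta_{\alpha\beta}+\sum_I\frac{\lambda^*_{\alpha I}\lambda_{\beta I}}{M_I}.
\end{equation}
We absorb an overall sign in the fields. The mass matrix is then $(K^{-1/2})^T\lambda\,{\rm diag}(C_I)\,\lambda^TK^{-1/2}$, with $C_I$ given by Eq.~(\ref{Cloop}). Since $K-1$ is of order $\eta^2b/M$, at leading order
\begin{equation}
\boxed{\;(m_\nu)_{\alpha\beta}=\frac{9g^2S}{64\pi^2}\,\sqrt{b_\alpha b_\beta}\,
\sum_I\frac{\eta_{\alpha I}\,\eta_{\beta I}}{(\pi RM_I)^4}\;}
\label{mnu3}
\end{equation}
in the basis where the charged lepton masses are diagonal.

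The parameters $b_\alpha$ enter the charged lepton masses exponentially, but they enter Eq.~(\ref{mnu3}) only through square roots. The ratio $m_\tau/m_e\simeq3500$ leaves a factor of just $\sqrt{b_e/b_\tau}\simeq1.6$. Couplings $\eta_{\alpha I}$ of a common size thus give a neutrino mass matrix without flavor hierarchy, for which large mixing is typical \cite{anarchy}. A similar use of the brane values of wave functions was made in Ref.~\cite{AOS}. With two octets the matrix has rank at most two, so one neutrino is massless at this order.

As an example we take $1/R=10$ TeV, $M_W=80.4$ GeV, $g^2=0.425$, and equal octet masses $M$. Then $\theta\simeq0.0505$ and
\begin{equation}
(m_\nu)_{\alpha\beta}=m_0\sqrt{b_\alpha\ell\;b_\beta\ell}\,\sum_I\eta_{\alpha I}\eta_{\beta I},\qquad
m_0\simeq0.53\ {\rm eV}\left(\frac{100}{M\ell}\right)^4 .
\end{equation}
Given masses $m_I$ and a mixing matrix $V$ with arbitrary CP phases, the choice
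\begin{equation}
\eta_{\alpha I}=V^*_{\alpha I}\sqrt{\frac{m_I}{m_0\,b_\alpha\ell}}
\end{equation}
yields $m_\nu=V^*{\rm diag}(m_I)V^\dagger$. Consider two octets and normal ordering, so that $m_2\simeq0.0087$ eV and $m_3\simeq0.050$ eV. We use the representative moduli $|V_{\alpha2}|\simeq(0.55,0.59,0.59)$ and $|V_{\alpha3}|\simeq(0.15,0.70,0.70)$. This gives
\begin{equation}
|\eta_{\alpha I}|\simeq\left(\frac{M\ell}{100}\right)^2
\begin{pmatrix}0.018&0.012\\0.024&0.070\\0.030&0.086\end{pmatrix}.
\end{equation}
For $M\ell=100$ the octet mass is about 320 TeV, and the eigenvalues of $K-1$ are at most $2\times10^{-3}$. A 4D seesaw at the same mass would need Yukawa couplings of about $2\times10^{-5}$. The estimated higher-loop correction to $m_0$ is about 35\% at $M\ell=100$ and about 10\% at $M\ell=30$.

\section{Summary}

We have determined the neutrino mass induced by a bulk Majorana octet in GHU. At tree level it is given exactly by Eq.~(\ref{exact}), which contains the seesaw formula of Refs.~\cite{HL,H} as the limit $\pi RM\ll1$. When the octet is heavier than the compactification scale, gauge invariance cancels the seesaw up to $e^{-2\pi RM}$. The leading bilinear operator that violates lepton number is then $(LF_{y\mu})^2$, which defines a third model class. A winding gauge boson converts it into the finite mass term of Eq.~(\ref{Cloop}), and the law $M_W^2/M$ is replaced by $g^2M_W^2/(M^3R^2)$ times a known coefficient. In the SU(3)$\times$U(1)$'$ model this suppression gives the observed neutrino mass scale for $1/R=10$ TeV with all masses below the cutoff. The charged lepton hierarchy is not passed on to the neutrinos.

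The individual neutrino masses and mixing angles are fitted by the couplings $\eta_{\alpha I}$ and are not predicted. We have treated only the lepton sector in flat space, with the Wilson line as an input. A complete model must also include the quarks, cancel the localized anomalies, generate the small value of $\theta$, and satisfy the bounds on charged lepton flavor violation.

\end{document}
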